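\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\orb}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\title{Degenerations of Hypersurface Orbits in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Patel and Tseng determined how the linear orbit of a plane curve breaks up when the curve acquires nodes and cusps. We find the limit, with multiplicities, when a hypersurface of any dimension acquires nodes, and when a surface acquires nodes and cusps. For an arbitrary one-parameter family we find all the orbit closures among the components of the limit, and we list the dimensions and degrees in which no other component can occur.
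\end{abstract}

\maketitle

\section{Introduction}

Fix a complex vector space $V$ of dimension $r+1$ and a degree $d\geq3$. Put $W=\on{Sym}^dV^\vee$, and let $G$ be the image of $GL(V)$ in $GL(W)$, a group of dimension $n=(r+1)^2$. The stabilizer in $G$ of a non-zero form $F$ is the group $\on{Aut}(F)$ of linear automorphisms of the hypersurface $F=0$. The \emph{weighted orbit} of $F$ is the $n$-cycle
\[\orb F=\#\on{Aut}(F)\cdot[\overline{G\cdot F}],\]
taken to be zero when $\on{Aut}(F)$ is infinite. We usually write forms as polynomials of degree at most $d$ in affine coordinates $x_1,\dots,x_r$. A polynomial of smaller degree thus includes a multiple of the hyperplane at infinity.

By a \emph{family} we mean a form $F$ with coefficients in $\C[[t]]$ whose generic fiber has finitely many automorphisms and whose special fiber $F_0$ is non-zero. Let $X_0$ be the hypersurface $F_0=0$. The weighted orbit of $F$ specializes to an effective $n$-cycle $\lim\orb F$ on $W$. Every formula for this cycle yields a relation among equivariant classes, and hence among degrees.

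For a smoothing of a plane curve of degree $d\geq4$ with $\delta$ ordinary nodes and $\kappa$ ordinary cusps, with smooth total space and no hyperflexes, Lee, Patel and Tseng \cite[\S5]{LPT} proved that
\begin{equation}\label{LPT}
\lim\orb F=\orb{F_0}+2\delta\orb{xy+x^3+1}+\kappa\orb{y^2+x^3+1}.
\end{equation}
They show that no component is missing by appealing to the degree formulas of Aluffi and Faber \cite{AF}, which are specific to the plane. Our purpose is to extend \eqref{LPT} to higher dimensions. We do so without using any degree formula.

\subsection{Summary of degenerations}

A \emph{weight} is a primitive integer vector $\mu=(\lambda_1,\dots,\lambda_r;w)$ with $0\leq\lambda_1\leq\dots\leq\lambda_r$. It defines a one-parameter subgroup of $G$ by $\mu(\eps)x^m=\eps^{\lambda\cdot m-w}x^m$. We call the monomial $x^m$ \emph{low}, \emph{level} or \emph{high} according as $\lambda\cdot m$ is less than, equal to or greater than $w$. This splits $W=W^<\oplus W^=\oplus W^>$, and we use the same superscripts for the parts of a form. For $H\in W$ put
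\[H_\eps=H^{\geq}+\mu(\eps)^{-1}H^<,\]
a polynomial in $\eps$. A weight is \emph{rigid} if the exponents of its level monomials affinely span a hyperplane. There are finitely many rigid weights.

The coordinate systems in which $F_0$ has no low monomials form the set
\[\Sigma_\mu=\{k\in G:(kF_0)^<=0\}.\]
The \emph{center} of $k$ is the point which $k$ moves to the origin. The \emph{excess} of a component $\Sigma\subset\Sigma_\mu$ is $\dim W^<-\on{codim}\Sigma\geq0$. A \emph{hyperflex} of $X_0$ is a component of positive excess whose general element is centered at a smooth point of $X_0$. For plane curves, these record the lines with contact at least four at a smooth point.

The forms $(kF_0)^=+f$, with $k\in\Sigma$ and $f\in W^<$, together with their translates, have a natural parameter space $E(\Sigma)$, defined in \eqref{E}. If $\Sigma$ has excess one then $\dim E(\Sigma)=n$, and we write $Z(\Sigma)$ for its push-forward to $W$. If all components of $\Sigma_\mu$ have excess one, we put $Z_\mu=\sum_\Sigma Z(\Sigma)$.

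\subsubsection{Acquiring nodes}
Let $\Lambda$ be the set of rigid weights which have at most $\binom{r+1}2+1$ low monomials and satisfy
\begin{equation}\label{nodal}
\lambda_r<w\leq\lambda_i+\lambda_{r+1-i}\qquad(1\leq i\leq r).
\end{equation}
For such a weight and general $H$, the polynomial $H_\eps$ has a unique critical point tending to the origin as $\eps\to0$. Let $e(\mu)$ be the order in $\eps$ of the critical value. Ordinary nodes are defined in Definition \ref{ordinary}.

\begin{thm}\label{nodes}
Let $r\geq2$ and $d\geq3$. Suppose that $X_0$ has no hyperflexes and that its singular points are ordinary nodes, as is the case for a general singular hypersurface. Then every family with special fiber $F_0$ and smooth generic fiber satisfies
\[\lim\orb F=\orb{F_0}+\sum_{\mu\in\Lambda}e(\mu)\,Z_\mu .\]
\end{thm}

The total space need not be smooth. In the plane only $\mu=(1,2;3)$ contributes, and it gives the nodal term of \eqref{LPT}. For threefolds the limit is in general no longer a sum of orbit closures (Example \ref{threefold}).

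\subsubsection{Surfaces with nodes and cusps}
At a double point of a surface, expand the equation into homogeneous parts as $q+c_3+c_4+\cdots$. We say that the point is \emph{general} if the conic $q=0$ and the cubic $c_3=0$ meet transversely in six points, none of which lies on $c_4=0$. It is then a node if $q$ has rank three, and a cusp ($A_2$) if $q$ has rank two. For a cusp we also require that, on each line of the conic, the vertex and the three points of intersection do not have $j$-invariant zero.

\begin{thm}\label{surfaces}
Let $r=3$ and $d\geq4$. Suppose that $X_0$ has no hyperflexes and only general nodes and cusps. Let $F$ be a family whose generic fiber is smooth and whose total space is smooth at the cusps. Then $\lim\orb F-\orb{F_0}$ is the sum of the following contributions.
\begin{enumerate}
\item Each node contributes
\[\sum_{i=1}^6\orb{xz+a_iy^2+x^2y+x^4+1}.\]
Here $xz+a_iy^2+x^2y+x^4$ is the level part of $F_0$ for $(1,2,3;4)$, in suitably scaled coordinates for which the $x$-axis is the $i$-th line of $q=c_3=0$ and the plane $z=0$ is tangent to $q=0$ along it.
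\item Each cusp, written with $q=xz$, contributes
\[\orb{xz+c_3(x,y,0)+1}+\orb{xz+c_3(0,y,z)+1}+18\orb{xz+x^2y+x^4+y}.\]
\end{enumerate}
\end{thm}

\subsubsection{Crossing any invariant divisor}
A formula of the same shape holds for every degeneration of codimension one. This includes the acquisition of a hyperflex, which is treated in \cite{LPT} for plane quartics.

\begin{thm}\label{divisor}
Let $\Delta$ be an irreducible polynomial on $W$ with $G$-stable zero locus, and let $e_\Delta(\mu)$ be the order in $\eps$ of $\Delta(H_\eps)$ for general $H$. If $F_0$ is a general zero of $\Delta$ and $F$ is a family with $\Delta(F)\neq0$, then
\[\lim\orb F=\orb{F_0}+\sum_\mu e_\Delta(\mu)\,Z_\mu,\]
where $\mu$ runs over the rigid weights with $e_\Delta(\mu)>0$.
\end{thm}

\subsubsection{Arbitrary degenerations}
Let $K$ be the field of Puiseux series in $t$, with valuation ring $\mc O$. A \emph{model} of $F$ is a coset $M=G(\mc O)g\subset G(K)$ such that $gF$ has coefficients in $\mc O$ and non-zero reduction $F_M$. The models with $\orb{F_M}\neq0$ can be read off from finitely many Newton polytopes (Proposition \ref{find}).

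\begin{thm}\label{all}
Every family satisfies
\[\lim\orb F=\sum_M\orb{F_M}+\mc R,\]
where $M$ runs over all models and $\mc R$ is an effective cycle, none of whose components has a dense orbit. The cycle $\mc R$ vanishes for all families if and only if
\[r=1\qquad\text{or}\qquad(r,d)\in\{(2,3),(2,4),(2,5),(3,3)\}.\]
In every other case $\mc R\neq0$ for some family with smooth generic fiber.
\end{thm}

We do not obtain a closed formula for a cusp when $r\geq4$, or for $\mc R$ in an arbitrary family. Nor do we decide, for large $r$, which of the cycles $Z_\mu$ are zero.

\subsection{Related work}

Limits of orbits are the points of a Chow quotient. For torus actions they are described in \cite{KSZ}. Kapranov \cite[0.3.1, 0.3.2]{Kap} showed that components without a dense orbit require unipotent stabilizers, and gave an example for $SL_2$; our Lemma \ref{tori} is a version of his theorem. That components are detected by translating and then specializing is a principle of Hu \cite{Hu}. Lower bounds for their multiplicities appear in \cite[\S2]{LPT} and \cite[\S3]{Got}, and Theorem \ref{all} gives the exact multiplicity of each orbit closure. The analysis of arcs in the group through their weights follows Aluffi and Faber \cite{AF}, who applied it to a fixed plane curve. For equivariant orbit classes in other representations, see \cite{DPT,Deo}.

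\section{Preliminaries, Conventions, and Notation}

\subsection{Conventions}
Put $R=\C[[t]]$. A bar denotes reduction modulo the maximal ideal $\mathfrak m\subset\mc O$. The cycle $\lim\orb F$ is $\#\on{Aut}(F)$ times the cycle of the special fiber of the closure of the orbit in $W_R$; automorphisms are counted over $K$. The push-forward of an irreducible variety is the closure of its image times the degree, and is zero if the dimension drops. A form is a \emph{cone} if it omits a variable in some system of homogeneous coordinates.

\subsection{Multiplicities by counting}

\begin{lem}\label{count}
Let $\mc Y$ be an integral scheme, flat and of finite type over $R$, of relative dimension $n$. Let $\mc Y^\circ$ be a dense open subset of its generic fiber, and let $\phi:\mc Y\to\A^n_R$ be a morphism. For general $y\in\C^n$, each point $x\in\mc Y_0$ over $y$ lies on exactly one component of $\mc Y_0$. The multiplicity of that component is the number of points of $\mc Y(\mc O)$ over $y$ which reduce to $x$. All these points lie in $\mc Y^\circ$.
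\end{lem}

\begin{proof}
The local ring of $\A^n_R$ at the generic point of its special fiber is a discrete valuation ring with uniformizer $t$. So $\phi$ is flat at the generic point of each component of $\mc Y_0$ which dominates $\A^n$. For general $y$, therefore, $\phi$ is flat and quasi-finite at $x$, and the length of its fiber at $x$ is the multiplicity in question. As $R$ is complete, the local ring at $x$ of the preimage of the constant section $y$ is a free $R$-module of that rank. Its generic fiber is reduced and lies in $\mc Y^\circ$ unless $y$ belongs to a certain proper subvariety of $\A^n_K$. Such a subvariety meets $\C^n$ in a proper closed subset.
\end{proof}

Let $Z\subset W$ be irreducible of dimension $n$, and choose a linear map $\phi:W\to\A^n$ which is generically finite on $Z$. Take a very general $z\in Z$. Call $g\in G(K)$ a \emph{solution} if
\[gF\in W(\mc O),\qquad\overline{gF}=z,\qquad\phi(gF)=\phi(z).\]
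By Lemma \ref{count}, applied to the closure of the orbit, the coefficient of $Z$ in $\lim\orb F$ is the number of solutions.

\begin{lem}\label{model}
If $\on{Aut}(F_M)$ is finite, the number of solutions in the model $M$ is the coefficient of $Z$ in $\orb{F_M}$.
\end{lem}

\begin{proof}
The orbit of $F_M$ is dense in one of the finitely many components of the limit. If this component is not $Z$, then $M$ contains no solution. Otherwise write $M=G(\mc O)g$ with $\overline{gF}=F_M$. There are $\#\on{Aut}(F_M)$ elements $h_0\in G$ with $h_0F_M=z$. The map $h\mapsto\phi(hF_M)$ is \'etale at each of them. By Hensel's lemma each lifts to a unique $h\in G(\mc O)$ with $\phi(hgF)=\phi(z)$.
\end{proof}

\begin{lem}\label{tori}
The stabilizer of a general point of a component of $\lim\orb F$ contains no non-trivial torus. In particular, such a point is not a cone.
\end{lem}

\begin{proof}
Let $z$ be a smooth point of a component $Z$, lying on no other component and outside the limit of the boundary of the orbit. Suppose a non-trivial torus $T$ fixes $z$, and let $N\subset W$ be a $T$-stable complement of $T_zZ$. The intersection of $z+N$ with the closure of the orbit in $W_R$ has dimension at least one at $z$, and $z$ is isolated in its special fiber. So its $\mc O$-points reducing to $z$ form a finite non-empty set. The divisible group $T(\C)$ acts trivially on this set. But the points lie in the orbit of $F$, where stabilizers are finite.
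\end{proof}

\section{Decomposing the limit by weights}

\subsection{Framework}
For a weight $\mu$, let $P$ be the parabolic subgroup on which $\mu(\eps)p\mu(\eps)^{-1}$ has a limit as $\eps\to0$. Let $P^-$ be the opposite parabolic, with unipotent radical $U^-$. Then $P$ preserves $W^\geq$ and each component of $\Sigma_\mu$, while $P^-$ preserves $W^\leq$.

By the Cartan decomposition, each $g\in G(K)\setminus G(\mc O)$ can be written
\begin{equation}\label{cartan}
g=k'\mu(t^\theta)k,\qquad k,k'\in G(\mc O),
\end{equation}
for a unique weight $\mu$, the \emph{type} of $g$, and a unique rational $\theta>0$.

We use the toroidal embedding of $G$ whose fan is the ray through $\mu$ (see \cite{LV} and \cite[\S6.2]{BK}). This is a smooth $G\times G$-variety $G_\mu=G\sqcup D_\mu$ with the following properties.
\begin{enumerate}
\item The map $(k',\eps,k)\mapsto k'\mu(\eps)k$ extends to a smooth surjection $\pi:G\times\A^1\times G\to G_\mu$ with $\pi^{-1}(D_\mu)=\{\eps=0\}$. It remains smooth when $k$ is confined to a coset $U^-k_0$.
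\item We have $p'\mu(0)=\mu(0)p$ exactly when $p\in P$, $p'\in P^-$ and their Levi components differ by an element of $\mu(\Gm)$.
\end{enumerate}
By (1) and Hensel's lemma, $g$ has type $\mu$ if and only if it extends to an $\mc O$-point of $G_\mu$ which reduces into $D_\mu$.

For a component $\Sigma$ of $\Sigma_\mu$, define
\begin{equation}\label{E}
E(\Sigma)=\bigl\{\bigl(k'\mu(0)k,\ k'((kF_0)^=+f)\bigr):k\in\Sigma,\ f\in W^<,\ k'\in G\bigr\}\subset D_\mu\times W.
\end{equation}
By (2), this is an affine bundle with fiber $W^<$ over a subvariety of $D_\mu$ whose codimension is that of $\Sigma$. Its dimension is therefore $n-1$ plus the excess of $\Sigma$.

Finally, let $\mc D\subset(G\times W^<\times\A^1)_R$ be the scheme of triples $(k,f,\eps)$ with
\begin{equation}\label{D}
(kF)^<=\mu(\eps)^{-1}f.
\end{equation}
Its special fiber $\mc D_0$ depends only on $F_0$. As a set, $\mc D_0$ is the union of a copy of $G\times\Gm$ and of $\Sigma_\mu\times W^<\times\{0\}$. If $\Sigma$ has excess one, then $\Sigma\times W^<\times\{0\}$ is a component of $\mc D_0$ of dimension $n+1$. We denote its multiplicity by $e(\Sigma)$.

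\subsection{The decomposition}

\begin{prop}\label{decomp}
For every family,
\[\lim\orb F=\orb{F_0}+\sum_\mu L_\mu,\]
where the coefficients of $L_\mu$ count the solutions of type $\mu$. The cycle $L_\mu$ is the push-forward of an effective $n$-cycle supported on $\bigcup_{\Sigma}E(\Sigma)$. If $\Sigma$ has excess one and no $G(K)$-translate of $F$ lies in $W^\geq\otimes K$, then $E(\Sigma)$ has coefficient $e(\Sigma)$ in this cycle.
\end{prop}

\begin{proof}
Let $\mc Y\subset(G_\mu\times W)_R$ be the closure of the graph of $g\mapsto gF$. Define $L_\mu$ to be the push-forward of the part of $[\mc Y_0]$ lying over $D_\mu$. Lemma \ref{count} shows that $L_\mu$ counts the solutions of type $\mu$. There are countably many weights, so one very general $z$ serves for all of them. The solutions in $G(\mc O)$ give $\orb{F_0}$ by Lemma \ref{model}; there are none if $\on{Aut}(F_0)$ is infinite. This proves the formula.

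Since $\pi$ is smooth, the pull-back of $\mc Y$ is $G\times\mc D'$, where $\mc D'\subset\mc D$ is the closure of the locus $t\eps\neq0$. The form attached to $(k';k,f,\eps)$ is $k'(f+\mu(\eps)(kF)^\geq)$. Setting $t=\eps=0$ gives the assertion on supports.

Now let $\Sigma$ have excess one. At the generic point of $\Sigma\times W^<\times\{0\}$, the equations \eqref{D} cut out $\mc D_0$ in the expected dimension, so $\mc D$ is flat over $R$ there. The hypothesis on $F$ says that $\eps$ is invertible on the generic fiber of $\mc D$. Hence $\mc D=\mc D'$ at this point. Smooth pull-back preserves multiplicities, and the last assertion follows.
\end{proof}

\begin{rmk}\label{slice}
The same proof works with $k$ confined to $U^-k_0$ for some $k_0\in\Sigma$, so the coefficient of $E(\Sigma)$ can be computed on that slice. Likewise, in \eqref{cartan} we may assume that $k=u\bar k$, where $u\in U^-(\mc O)$ and $\bar u=1$.
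\end{rmk}

\begin{lem}\label{rigid}
If $\Sigma$ has excess one and $\mu$ is not rigid, then $Z(\Sigma)=0$.
\end{lem}

\begin{proof}
A diagonal torus $T$ of dimension at least two, containing $\mu(\Gm)$, acts trivially on $W^=$. In \eqref{E}, replacing $k$ by $\tau k$ with $\tau\in T$ leaves the form unchanged. By (2) it moves the point of $D_\mu$ unless $\tau\in\mu(\Gm)$. So the fibers of $E(\Sigma)\to W$ are infinite.
\end{proof}

\begin{lem}\label{smoothweights}
If $X_0$ has isolated singularities and no hyperflexes, then $L_\mu=0$ whenever $\lambda_r\geq w$.
\end{lem}

\begin{proof}
A component of excess zero has $\dim E(\Sigma)<n$. Any other component is centered at a fixed singular point. Then $\lambda_1>0$, since otherwise $P$ would move the center along a line. The only monomial divisible by $x_r$ which can fail to be high is thus $x_r$ itself. It is not low, and it does not occur in $kF_0$. So the image of $E(\Sigma)$ consists of cones, and Lemma \ref{tori} applies.
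\end{proof}

\section{Degeneration I: Divisors and nodes}

\subsection{Proof of Theorem \ref{divisor}}\label{divisorproof}
The set $\Sigma_\mu$ is the fiber over $F_0$ of
\[G\times W^\geq\to W,\qquad(k,H)\mapsto k^{-1}H.\]
The source is irreducible, and only finitely many subspaces $W^\geq$ occur.

If $e_\Delta(\mu)=0$, then $\Delta$ does not vanish on $W^\geq$. The preimage of $\{\Delta=0\}$ is a proper closed subset, so its general fiber has dimension at most $n-\dim W^<$. There is no excess, and $L_\mu=0$.

If $e_\Delta(\mu)>0$, the map lands in $\{\Delta=0\}$. Its general fiber is empty, or smooth of excess one, and no translate of $F$ lies in $W^\geq\otimes K$. By Proposition \ref{decomp} and Lemma \ref{rigid} it remains to compute $e(\Sigma)$ for the finitely many rigid weights. The scheme $\mc D_0$ is the fiber over $F_0$ of
\[G\times W\times\A^1\to W,\qquad(k,H,\eps)\mapsto k^{-1}H_\eps.\]
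The preimage of $\{\Delta=0\}$ has multiplicity $e_\Delta(\mu)$ along $\eps=0$. By generic flatness and generic smoothness, so does its general fiber. \qed

\subsection{Ordinary nodes}
Suppose that $\mu$ satisfies \eqref{nodal}. Then $\sum x_ix_{r+1-i}\in W^\geq$, so on a dense open set of forms $H$ the polynomial $H^\geq$ has a non-degenerate critical point at the origin. On this set the nearby critical value of $H_\eps$ expands as
\[\eps^{e(\mu)}\omega_\mu(H)+O(\eps^{e(\mu)+1}),\]
with $\omega_\mu$ a non-zero regular function. Varying the constant term shows that $1\leq e(\mu)\leq w$.

\begin{lem}\label{ew}
If $H^=$ has a non-degenerate quadratic part, then $e(\mu)=w$, and $\omega_\mu(H^\geq+f)\neq0$ for general $f\in W^<$.
\end{lem}

\begin{proof}
Applying $\mu(\eps)$ turns $(H^\geq+f)_\eps$ into $H^=+f+O(\eps)$ and divides critical values by $\eps^w$. For small $f$, the new polynomial has a non-degenerate critical point near the origin. Its critical value has a finite limit, which varies with the constant term of $f$. The same holds for all nearby $H$.
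\end{proof}

If $\lambda_r<w$, the constant and linear monomials are low, so each $k\in\Sigma_\mu$ is centered at a singular point. If this point is a node, then \eqref{nodal} holds, since a non-degenerate Hessian matrix has no zero block of size $i\times(r+1-i)$.

\begin{defn}\label{ordinary}
A node of $X_0$ is \emph{ordinary} if, for every weight with $\lambda_r<w$, every component $\Sigma\subset\Sigma_\mu$ centered at the node satisfies:
\begin{enumerate}
\item[(i)] the differential of $k\mapsto(kF_0)^<$ has one-dimensional cokernel at a general point of $\Sigma$;
\item[(ii)] if $\mu\in\Lambda$, then $\omega_\mu(kF_0+f)\neq0$ for general $(k,f)\in\Sigma\times W^<$.
\end{enumerate}
\end{defn}

\begin{lem}\label{nodemult}
A component $\Sigma$ centered at a node and satisfying \textup{(i)} has excess one. If moreover $\mu$ is rigid, then $\mu\in\Lambda$, and \textup{(ii)} implies $e(\Sigma)=e(\mu)$.
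\end{lem}

\begin{proof}
Work near a general point of $\Sigma\times W^<\times\{0\}$. The constant coefficient of $kF_0$ has zero differential there, because the center is singular. By (i), the other equations of $\mc D_0$ define a smooth variety of dimension $n+2$, in which $\eps=0$ is a smooth divisor. On this variety
\[kF_0=H_\eps+b,\qquad H=(kF_0)^\geq+f,\]
where $b$ is constant in the variables $x_i$, and $b=0$ is the remaining equation of $\mc D_0$. The hypersurface $kF_0=0$ has a node near the origin, so the critical value of $kF_0$ is zero. Therefore
\[b=-\eps^{e(\mu)}\bigl(\omega_\mu(H)+O(\eps)\bigr).\]
So $\mc D_0$ contains the divisor $\eps=0$, and the excess is one. The multiplicity is $e(\mu)$ if $\omega_\mu(H)\neq0$. Finally, $\Sigma$ is $P$-stable, so its codimension is at most $\binom{r+1}2$. This gives the bound on the number of low monomials.
\end{proof}

\subsection{Proof of Theorem \ref{nodes}}
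By Lemma \ref{smoothweights}, only weights with $\lambda_r<w$ contribute. For these, every form in $W^\geq$ is singular, so no translate of $F$ lies in $W^\geq\otimes K$. The formula now follows from Proposition \ref{decomp} and Lemmas \ref{rigid} and \ref{nodemult}.

It remains to check the hypotheses for a general singular $F_0$. It has exactly one singular point, a node. We use Section \ref{divisorproof} with $\Delta$ the discriminant. If $\lambda_r<w$, the scheme $\Sigma_\mu$ is empty or smooth of excess one, which gives (i). Condition (ii) holds for a general fiber because $\omega_\mu\neq0$.

A hyperflex would require a weight with $\lambda_r\geq w$ for which $G\cdot W^\geq$ is dense in the discriminant. A general form in $W^\geq$ would then have exactly one singular point. But in homogeneous coordinates this form is $x_rA+B$, where $B$ does not involve $x_r$ and $A$ is a general form of degree $d-1$. By Bertini's theorem, its singular locus is the intersection of $A=0$ with the singular locus of $B$ in the hyperplane $x_r=0$. A general section of degree $d-1\geq2$ of a projective algebraic set is never a single point. \qed

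\begin{rmk}
The hypotheses of Theorems \ref{nodes} and \ref{surfaces} also hold for a general hypersurface with nodes (or, for surfaces, cusps) at prescribed points, once $d$ is large. Indeed, the linear system then generates jets of order $2r$ at all other points. So no line has contact $2r$ at a smooth point, only monomials of degree less than $2r$ can be low there, and a dimension count excludes hyperflexes. At a prescribed point the higher terms are general to any given order. In particular $x_1^{r+1}$ is never low, so the conditions there involve a jet of order bounded in terms of $r$.
\end{rmk}

\begin{exmp}\label{threefold}
Let $r=4$ and $d\geq4$, let $F_0=q+c_3+c_4+\cdots$ be a general singular form, and take $\mu=(1,2,2,3;4)$. Modulo $P$, the set $\Sigma_\mu$ is the curve $q=c_3=0$ in $\mathbb P^3$. At a general point of this curve the level part can be written $xu+y^2+z^2+x^2y+bx^4$. The coefficient $b$ is not constant, since it vanishes where $c_4$ does. So the image of $E(\Sigma_\mu)$ contains, for general $b$, the form
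\[S_b=xu+y^2+z^2+x^2y+bx^4+1.\]
The quartic $S_b=0$ is singular only along a plane, and its general tangent cone there is twice the hyperplane at infinity. An element of $G$ taking $S_b$ to $S_{b'}$ is therefore affine. It fixes the unique critical point, so it is linear and respects the homogeneous parts. Thus $x\mapsto\alpha x$ and $y\mapsto\alpha^{-2}y$, and preserving the quadric forces $\alpha^4=1$. Hence $b=b'$. The stabilizer of $x$ and $y$ in the orthogonal group has dimension one, so $\dim\on{Aut}(S_b)=1$. Consequently $Z_\mu$ is non-zero and has no dense orbit.
\end{exmp}

\section{Degeneration II: Surfaces acquiring nodes and cusps}

\subsection{Framework}
We keep the hypotheses of Theorem \ref{surfaces}, so $n=16$, and write $x,y,z$ for $x_1,x_2,x_3$. By Lemma \ref{smoothweights} we may assume $\lambda_3<w$. Then $\Sigma_\mu$, and with it $L_\mu$, splits according to the singular point at the center. We fix one such point. If $\Sigma_\mu$ has an element centered there, then
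\begin{equation}\label{ineq}
4\lambda_1\geq w,\qquad2\lambda_1+\lambda_2\geq w,\qquad\lambda_2+\lambda_3\geq w.
\end{equation}
If these inequalities failed then, respectively, $q$, $c_3$ and $c_4$ would have a common zero, the conic and the cubic would not be transverse, or $q$ would be a square.

Call $\mu$ \emph{nodal} if $\lambda_1+\lambda_3\geq w$ and $2\lambda_2\geq w$, and \emph{cuspidal} otherwise. Both kinds occur at a cusp, and only the first at a node. We will discard weights by the following bound: if $A\subset W$ is stable under a parabolic subgroup of codimension $j$, then $\dim G\cdot A\leq\dim A+j$.

\subsection{Nodal weights}

\begin{lem}\label{onlyweight}
The only nodal weight which can contribute is $(1,2,3;4)$.
\end{lem}

\begin{proof}
By \eqref{ineq}, the low monomials other than $1,x,y,z$ are among $x^2,xy,x^3$. These impose conditions on a flag in $\mathbb P^2$: that the point lie on the conic, that the line meet the conic doubly there, and that the point lie on the cubic. The resulting loci have the expected codimension. So every component has excess one, and we may assume that $\mu$ is rigid.

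If $\lambda_1=\lambda_2$, then $W^\leq$ consists of quadrics and $\dim G\cdot W^\leq\leq10+3$. If $\lambda_1<\lambda_2=\lambda_3$, then $W^\leq$ lies in the span of $1,x,\dots,x^4,y,z,xy,xz$, and $\dim G\cdot W^\leq\leq10+5$. Suppose the $\lambda_i$ are distinct. Rigidity forces $xz$ to be level, so $x^2$ and $xy$ are low. If $x^3$ is not low, then $\dim G\cdot W^\leq\leq9+6$. Otherwise two of $y^2,x^2y,x^4$ are level, and $\mu=(1,2,3;4)$.
\end{proof}

For this weight there are six components $\Sigma$, one for each point of $q=c_3=0$, and each is a single $P$-orbit. Choose coordinates in which $\Sigma=P$ and
\[F_0^==xz+ay^2+x^2y+x^4.\]
The three coefficients which we scaled to $1$ are non-zero because the double point is general. We have $a\neq0$ at a node and $a=0$ at a cusp.

\begin{lem}\label{Zs}
At a node $Z(\Sigma)=\frac14\orb{F_0^=+1}$. At a cusp $Z(\Sigma)=\frac12\orb{F_0^=+y}$.
\end{lem}

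\begin{proof}
We have $E(\Sigma)=G\times^Q(F_0^=+W^<)$, where $Q=U^-\mu(\Gm)$. The group $U^-$ consists of the substitutions
\begin{equation}\label{subst}
(x,y,z)\mapsto(x+\alpha,\ y+\sigma x+\beta,\ z+\gamma x+\eta y+\zeta).
\end{equation}
Given an element of $F_0^=+W^<$, we choose $\alpha$ to remove $z$, then $\sigma$ to remove $x^3$, and, for any $\beta$, we choose $\gamma,\eta,\zeta$ to remove $x^2,xy,x$. This leaves $F_0^=+by+b'$. At a node a unique $\beta$ removes $b$. At a cusp, provided $b\neq0$, a unique $\beta$ removes $b'$. Now $\mu(\eps)$ scales $1$ by $\eps^{-4}$ and $y$ by $\eps^{-2}$. So $G$ has a dense orbit on $E(\Sigma)$, with stabilizer of order $4$ or $2$ respectively.
\end{proof}

\begin{lem}\label{es}
At a node $e(\Sigma)=4$. At a cusp $e(\Sigma)=6$.
\end{lem}

\begin{proof}
At a node, the coefficients of $x,y,z$ are local coordinates for the center. By transversality, those of $x^2,xy,x^3$ are local coordinates for the flags at the node. So (i) holds, and Lemmas \ref{ew} and \ref{nodemult} give $e(\Sigma)=4$.

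At a cusp we may arrange that $q=xz$ and $c_3(x,y,0)=x^2y+bxy^2+b'y^3$, with $b'\neq0$. By Remark \ref{slice}, $e(\Sigma)$ is the length at the origin of the equations \eqref{D}, with $t=0$ and $f$ general, in $\eps$ and the six parameters of \eqref{subst}. Give $\zeta$ degree two and the other unknowns degree one. The initial forms of the equations are
\[
\begin{array}{ll}
1:&\alpha\zeta+\alpha^2\beta+b\alpha\beta^2+b'\beta^3,\\
x:&\zeta+\alpha\gamma+2\alpha\beta+b\beta^2,\\
x^2:&\gamma+\beta,\\
y:&\alpha\eta+\alpha^2+2b\alpha\beta+3b'\beta^2-f_y\eps^2,\\
xy:&\eta+2\alpha+2b\beta-f_{xy}\eps,\\
z:&\alpha-f_z\eps,\\
x^3:&\sigma+(\text{a linear form in the other unknowns}).
\end{array}
\]
At a common zero, the first three give $b'\beta^3=0$, and so $\beta=\gamma=\zeta=0$. The next three then give $(f_zf_{xy}-f_z^2-f_y)\eps^2=0$. Hence the origin is the only common zero. By the weighted B\'ezout theorem the length is $3\cdot2\cdot2/2=6$.
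\end{proof}

\subsection{Cuspidal weights}

\begin{lem}\label{cuspidal}
At a cusp with $q=xz$, the cuspidal weights contribute
\[\orb{xz+c_3(x,y,0)+1}+\orb{xz+c_3(0,y,z)+1}.\]
\end{lem}

\begin{proof}
Consider a solution of cuspidal type. By Remark \ref{slice}, after a constant change of coordinates its model contains $\mu(t^\theta)u$, where $u\in U^-(\mc O)$ and $\bar u=1$. Up to a scalar, this is an affine substitution with coefficients in $\mathfrak m$. Let $S\in W^\leq$ be the reduction of $\mu(t^\theta)uF$.

The polynomial $S$ has no non-degenerate critical point. Indeed, the total space is smooth, so $F$ is a unit times $t+h$ in $\C[[x,y,z,t]]$, where $h\in\C[[x,y,z]]$ has an $A_2$ singularity. A non-degenerate critical point of $S$ would lift, by Hensel's lemma, to a non-degenerate critical point of $h$ with coordinates in $\mathfrak m$. But the only critical point of $h$ with such coordinates is the origin, which is degenerate.

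\emph{Case 1: $3\lambda_1<w$.} The $x$-axis lies on the cubic, so it is not the vertex of the conic. Hence $\lambda_1+\lambda_3\geq w>2\lambda_2$, and \eqref{ineq} gives $\lambda_1<\lambda_2<2\lambda_1$. So $S$ lies in the span $A$ of
\[1,\ x,\ y,\ z,\ x^2,\ xy,\ y^2,\ xz,\ x^3,\ x^2y.\]
The polynomials in $A$ without a non-degenerate critical point form a proper closed subset, stable under a Borel subgroup. Their translates fill a set of dimension at most $9+6$, so there is no contribution.

\emph{Case 2: $3\lambda_1\geq w$ and $3\lambda_2>w$.} Now $S$ is a quadric plus a multiple of $x^3$. These polynomials form a space of dimension $11$, stable under a parabolic subgroup of codimension $5$. The same argument bounds the dimension by $10+5$.

\emph{Case 3: $3\lambda_1=3\lambda_2=w$.} Rescaling $\theta$, we may write $\mu=(1,1,\lambda_3;3)$, with $\lambda_3\geq2$ rational. The plane $z=0$ is one of the two planes of $q=0$. We can choose coordinates so that $q=xz$ and
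\[c(x,y):=c_3(x,y,0)=y^3+bx^2y+b'x^3.\]
The hypothesis on $j$-invariants says that $b\neq0$. If $x,y,z,t$ have degrees $1,1,2,3$, the initial form of $F$ is $st+xz+c(x,y)$ for a constant $s\neq0$.

The substitution $u$ is \eqref{subst} with $\sigma=0$. Give $\alpha,\beta,\gamma,\eta,\zeta,t$ the degrees $1,1,1,1,2,3$, and let $\rho>0$ be the least ratio of valuation to degree among these six elements. We claim that $\rho\geq\theta$. Suppose not. Divide each element of degree $j$ by $t^{j\rho}$, and denote the reductions by $\alpha_0,\dots,t_0$. They are not all zero. For $i+j\leq2$, the coefficient of $x^iy^j$ in $uF$ has valuation at least $(3-i-j)\theta>(3-i-j)\rho$. Therefore
\[st_0+(x+\alpha_0)(\gamma_0x+\eta_0y+\zeta_0)+c(x+\alpha_0,y+\beta_0)=c(x,y).\]
Setting $x=-\alpha_0$ gives
\[st_0+(y+\beta_0)^3=y^3+b\alpha_0^2y-b'\alpha_0^3.\]
So $\beta_0=\alpha_0=t_0=0$, and then $\gamma_0=\eta_0=\zeta_0=0$. This contradiction proves the claim. In particular $3\theta\leq1$.

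The coefficient of $z$ in $uF$ now has valuation at least $\theta$. If $\lambda_3>2$, it follows that $S$ is a cone, contrary to Lemma \ref{tori}. So $\lambda_3=2$. Then $\mu(t^\theta)u\mu(t^{-\theta})\in G(\mc O)$, and the model is that of $\mu(t^\theta)$. If $3\theta<1$, its special fiber $xz+c$ is fixed by $\mu(\Gm)$, again contrary to Lemma \ref{tori}. Thus $3\theta=1$. We have found one model for each of the two planes, with special fiber equivalent to $xz+c+1$. Lemma \ref{model} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{surfaces}}
Apply Proposition \ref{decomp}. By Lemmas \ref{onlyweight}, \ref{Zs} and \ref{es}, the nodal weights give six terms at each singular point. Each term equals $\frac44\orb{F_0^=+1}$ at a node, and $\frac62\orb{xz+x^2y+x^4+y}$ at a cusp. Lemma \ref{cuspidal} accounts for the remaining weights. \qed

\section{Degeneration III: Arbitrary families}

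\subsection{The orbit closures in the limit}
If $Z$ has a dense orbit, every solution lies in a model $M$ with $\on{Aut}(F_M)$ finite. By Lemma \ref{model}, $Z$ then has the same coefficient in $\lim\orb F$ and in $\sum_M\orb{F_M}$. So the sum has finitely many non-zero terms, and the first assertion of Theorem \ref{all} holds.

Let $N\subset G$ be the unitriangular subgroup. Call $\nu\in N(K)$ \emph{special} if it is an isolated solution of a system obtained by equating $\dim N$ coefficients of $\nu F$ to zero. There are finitely many special elements.

\begin{prop}\label{find}
Every model with $\orb{F_M}\neq0$ contains an element $\tau\nu$ with $\tau$ diagonal and $\nu$ special. The monomials of $\overline{\tau\nu F}$ span an $r$-dimensional cell of the subdivision of the Newton polytope of $\nu F$ given by the valuations of its coefficients. This cell and $\nu$ determine $M$.
\end{prop}

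\begin{proof}
By the Iwasawa decomposition, $M$ contains some $\tau\nu$ with $\tau$ diagonal and $\nu\in N(K)$. The stabilizer of $H=\overline{\tau\nu F}$ in $N$ is trivial. We use the classical cross-section of a unipotent orbit. Order the monomials so that $N$ acts by lower unitriangular matrices, and let $N_i$ be the subgroup preserving the first $i$ coefficients of $H$. On $N_{i-1}$, the change in the $i$-th coefficient is an additive character with kernel $N_i$. The $\dim N$ coefficients for which this character is non-zero identify $N\cdot H$ with an affine space.

By Hensel's lemma, some $\nu'\in N(\mc O)$ makes these coefficients of $\nu'\tau\nu F$ vanish, with invertible Jacobian. Replace $\nu$ by $\tau^{-1}\nu'\tau\nu$, which is special. The cell has dimension $r$ because no diagonal torus fixes $F_M$. It therefore determines the valuations of $\tau$.
\end{proof}

In the rest of the section $x,y,z,u,v$ are homogeneous coordinates, and
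\[D=x\partial_y+2y\partial_z,\qquad q=xz-y^2.\]

\subsection{The cases in which $\mc R$ vanishes}
A general point of a component of $\mc R$ has an infinite stabilizer, which contains no torus by Lemma \ref{tori}. So the component contains infinitely many orbits of forms which are not cones and are killed by a non-zero nilpotent linear derivation. We show that in the listed cases there are only finitely many such orbits.

A derivation of rank one kills only cones, which settles $r=1$. Up to conjugacy, three other derivations occur for $r\leq3$. Their kernels are known from the classical covariants of binary forms of degree at most three.
\begin{enumerate}
\item The kernel of $D$ is generated by $x$, $q$ and the remaining variables. If $r=2$ and $d\leq5$, a form in it is $x^dp(q/x^2)$ with $\deg p\leq2$. The group $G$ realizes scalars and all affine changes of $q/x^2$, leaving finitely many orbits. If $r=d=3$, the form is $q\,\ell(x,u)+g(x,u)$ with $\ell\neq0$. We may take $\ell=u$ or $\ell=x$, and add a linear form in $x,u$ to $z$, to reach $qu+ax^3+bu^3$ or $qx+axu^2+bu^3$.
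\item The kernel of $x\partial_y+u\partial_z$ is generated by $x$, $u$ and $xz-uy$. A cubic in it which is not a cone reduces in the same way to $x(xz-uy)+au^3$.
\item The cubics killed by $D+3z\partial_u$ are spanned by $T=x^2u-3xyz+2y^3$, $xq$ and $x^3$. Unless such a cubic is a cone, adding a multiple of $x$ to $u$ brings it to a multiple of $T+axq$.
\end{enumerate}
In each normal form, diagonal matrices scale $a$ and $b$ to $0$ or $1$.

\subsection{The remaining cases}

\begin{lem}\label{special}
If $(r,d)$ is not listed in Theorem \ref{all}, there is a form $F_0$ with $DF_0=0$ and the following property: every linear derivation $A$ with $AF_0\in\C x^d$ is a multiple of $D$.
\end{lem}

\begin{proof}
Suppose $F_0$ has this property. Then its partial derivatives are linearly independent. If $s$ is a new variable, comparing terms of degree $0$, $1$ and at least $d-1$ in $s$ shows that $F_0+s^d$ has the property too. So it is enough to treat three cases. In each we assume $AF_0=cx^d$, and show that $A$ kills $q$ and all variables other than $y,z$. Then $x\,Az=2y\,Ay$, and $A\in\C D$.

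\emph{Case $r=2$, $d\geq6$.} Take $F_0=x^{d-6}q(q^2+x^4)$. Restricting $AF_0=cx^d$ to each of the three conics shows that $A$ preserves the span of $q$ and $x^2$. So $Ax=ax$ and $Aq=bq+b'x^2$. The coefficients of $q^3$, $q^2$ and $q$ in $AF_0$ give
\[(d-6)a+3b=0,\qquad b'=0,\qquad(d-2)a+b=0.\]
Hence $a=b=b'=0$.

\emph{Case $r=3$, $d\geq4$.} Take $F_0=u^{d-2}q+x^{d-1}u+u^d$. Reducing modulo $u$ gives $Au=cx+au$. The coefficient of $u^{d-3}xy^2$ gives $c=0$. Reducing modulo $u^2$ then gives $Ax=-\frac a{d-1}x+bu$. On setting $x=y=0$ we get $bzu^{d-1}+dau^d=0$, so $a=b=0$. Then $Aq=0$.

\emph{Case $r=4$, $d=3$.} Take $F_0=uq+v^3+v(x^2+u^2)$. Modulo $u$,
\[q\,Au+2vx\,Ax+(3v^2+x^2)Av\equiv cx^3.\]
The terms divisible by $y^2$ give $Au=au$. The rest give $Av=cx+bu$ and $Ax=-\frac32cv+b'u$. On setting $x=y=0$ in $AF_0$ we get
\[uz\,Ax+2au^2v+bu(3v^2+u^2)=0.\]
So $Ax=0$ and $a=b=c=0$. Then $Aq=0$.
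\end{proof}

\subsection{Proof of Theorem \ref{all}}
Only the last assertion remains. Take $F_0$ from Lemma \ref{special}, let $F_1$ be the Fermat form, and put $F=F_0+tF_1$. The generic fiber is smooth, so it has finitely many automorphisms \cite{MM}. The substitution $\exp(sD)$ fixes $F_0$, and it sends $y$ to $y+sx$ and $z$ to $z+2sy+s^2x$. For $c\in\C$ and $s=(c/t)^{1/(2d)}$, the form $\exp(sD)F$ therefore reduces to $F_0+cx^d$. Hence the limit contains the image of
\[G\times\A^1\to W,\qquad(g,c)\mapsto g(F_0+cx^d).\]
By Lemma \ref{special}, the differential of this map at $(1,0)$ has rank $n$. So the closure of the image is a component of the limit. Every form in the image has an infinite stabilizer, so this component has no dense orbit. \qed

\end{document}
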